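\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[body={15cm,21.5cm},centering]{geometry}
\usepackage[colorlinks,citecolor=black,urlcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rems}[lem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Sc}{\mathcal S}
\newcommand{\df}{\mathfrak d}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ld}{\operatorname{L}}
\newcommand{\step}[1]{\medskip\noindent\textit{Step} #1.}

\title[A short proof of Nehoro\v{s}ev stability for quantum waves]
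{Approximate normal forms without trees:\\
a short proof of Nehoro\v{s}ev stability\\
for quantum waves in quasiperiodic media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Duerinckx, Gloria, and
Shirley: in a weak quasiperiodic potential $\lambda V$, the Schr\"odinger flow
is approximated by an explicit unitary Fourier multiplier up to times
$\exp(\lambda^{-1/s})$. The Rayleigh-Schr\"odinger recursion is estimated
directly in weighted Wiener algebras, where it is dominated by the recursion of
the Catalan numbers. This removes the need for tree formulas, for the stationary
Floquet-Bloch fibration, and for any truncation of the potential. The argument
also improves the error from $\lambda^\gamma$ with $\gamma<\frac1{2d+1}$ to
$\lambda^\gamma$ with $\gamma<\frac12$, in every dimension $d$. The threshold
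$\frac12$ is optimal.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of the main results}

\subsection{General overview}
Let $\Lc_\lambda:=-\triangle+\lambda V$ act on $\Ld^2(\R^d)$, with $V$ a real
quasiperiodic potential and $\lambda\ge0$ a small coupling constant, and let
$u_\lambda$ solve
\begin{equation}\label{eq:schr}
i\partial_tu_\lambda=\Lc_\lambda u_\lambda,\qquad u_\lambda|_{t=0}=u^\circ.
\end{equation}
The question is for how long $u_\lambda$ behaves like a free wave with a
corrected dispersion relation.

\smallskip
For periodic $V$, Bloch waves diagonalize $\Lc_\lambda$ and transport is
ballistic~\cite{AK}. For quasiperiodic $V$, small divisors make exact
diagonalization much harder. It is carried out by KAM methods in dimension
one~\cite{El}. In higher dimensions, multiscale analysis gives absolutely
continuous spectrum and ballistic transport at high energies, for trigonometric
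polynomials with generic frequencies and for suitable initial
data~\cite{KPS1,KPS2}.

\smallskip
Duerinckx, Gloria, and Shirley~\cite{DGS} (see also~\cite{BDGS}) showed that an
approximate diagonalization suffices on very long finite timescales. Their main
theorem holds in any dimension, for all Schwartz data, and for all Gevrey
potentials with Diophantine frequencies. It compares $u_\lambda$, up to a
stretched exponential time, to the flow whose dispersion relation is a truncated
Rayleigh-Schr\"odinger series. The main difficulty is to control the growth of
the coefficients of that series. In~\cite{DGS} this is done by solving their
nonlinear recursion explicitly as a sum over trees.

\smallskip
The point of this note is that the recursion can be estimated without being
solved. The theorem then follows from one induction, one measure estimate, and
Duhamel's formula. The results are stated in Section~\ref{sec:res}, and the
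method is described in Section~\ref{sec:method}. The whole proof is in
Sections~\ref{sec:bloch} and~\ref{sec:flow} and uses no result from~\cite{DGS}.
Section~\ref{sec:opt} concerns optimality and is not needed for the proof.

\subsubsection*{Notation}
\begin{enumerate}[$\bullet$]
\item We write $\lesssim$ for $\le$ up to a constant that may depend on
$d,V,u^\circ$ and on the parameters $M,C_0,r_0,\alpha,s_0$ below, but never on
$\lambda,t,\ell,k$. We set $\langle k\rangle:=(1+|k|^2)^{1/2}$.
\item On $\R^d$, we set $\hat f(k):=\int e^{-ik\cdot x}f(x)\,dx$ and
$d^*k:=(2\pi)^{-d}dk$.
\item On $\T^M:=(\R/2\pi\Z)^M$, the mean value is denoted by $\E$, and
$\F f(\xi):=\E[e^{-i\xi\cdot\omega}f(\omega)]$ for $\xi\in\Z^M$.
\end{enumerate}

\subsection{Quantum waves in a quasiperiodic potential}\label{sec:res}
The assumptions are those of~\cite{DGS}.\footnote{The Fourier coefficients
in~\cite{DGS} are $(2\pi)^M$ times ours, so \eqref{eq:gevrey} is slightly weaker
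than the condition imposed there.}
\begin{enumerate}[\quad(QP)]
\item[(QP)] \emph{Quasiperiodic setting:} $V(x)=\tilde V(F^Tx)$ with $M\ge d$,
$F\in\R^{d\times M}$, and $\tilde V\in C(\T^M;\R)$, where for some
$C_0,r_0,\alpha>0$,
\begin{align}
|F\xi|&\ge C_0^{-1}|\xi|^{-r_0}
&&\text{for all $\xi\in\Z^M\setminus\{0\}$},\label{eq:dioph}\\
\sum_{|\xi|>K}|\F\tilde V(\xi)|&\le e^{-K^\alpha}
&&\text{for all $K\ge0$}.\label{eq:gevrey}
\end{align}
\end{enumerate}
Throughout, we fix
\[s_0>M+r_0,\qquad\beta:=\min\{\alpha,1\},\qquad p:=s_0/\beta.\]
For $k\in\R^d$, let $D_k$ be the Fourier multiplier on $\T^M$ with symbol
\[D_k(\xi):=|k+F\xi|^2-|k|^2.\]
It is defined so that, for smooth $f$ on $\T^M$,
\begin{equation}\label{eq:conj}
\Lc_\lambda\big(e^{ik\cdot x}f(F^Tx)\big)
=e^{ik\cdot x}\big((|k|^2+D_k+\lambda\tilde V)f\big)(F^Tx).
\end{equation}
The Rayleigh-Schr\"odinger coefficients are given by $\phi_k^0:=1$ and, for
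$n\ge0$,
\begin{equation}\label{eq:RS}
\nu_k^n:=\E[\tilde V\phi_k^n],\qquad
D_k\phi_k^{n+1}=\sum_{j=0}^n\nu_k^j\phi_k^{n-j}-\tilde V\phi_k^n,\qquad
\E[\phi_k^{n+1}]=0.
\end{equation}
This is the recursion of~\cite[Definition~3.4]{DGS}. We shall see that it has a
unique solution for almost every $k$, and that the $\nu_k^n$'s are real. The
effective flow of order $\ell$ is
\begin{equation}\label{eq:U}
U_\lambda^{\ell;t}(x):=\int_{\R^d}e^{ik\cdot x}
e^{-it(|k|^2+\kappa_{k,\lambda}^\ell)}\,\hat u^\circ(k)\,d^*k,
\qquad\kappa_{k,\lambda}^\ell:=\lambda\sum_{n=0}^\ell\lambda^n\nu_k^n.
\end{equation}

\begin{theor}[Nehoro\v{s}ev-type stability]\label{th:main}
Assume \emph{(QP)} and let $u^\circ\in\Sc(\R^d)$. For all $\lambda,t\ge0$ and all
integers $\ell\ge1$,
\begin{equation}\label{eq:master}
\|u_\lambda^t-U_\lambda^{\ell;t}\|_{\Ld^2}^2\,\lesssim\,
\lambda\,\ell^p\,(1+\lambda t)^{\frac1\ell}.
\end{equation}
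In particular, let $\gamma<\frac12$ and $s\ge\frac p{1-2\gamma}$, and set
$T(\lambda):=\exp(\lambda^{-1/s})$ and $\ell(\lambda):=\lceil\lambda^{-1/s}\rceil$.
Then for all $0<\lambda\le1$,
\begin{equation}\label{eq:nekh}
\sup_{0\le\lambda'\le\lambda}\ \sup_{0\le t\le T(\lambda)}
\big\|u_{\lambda'}^t-U_{\lambda'}^{\ell(\lambda);t}\big\|_{\Ld^2}
\,\lesssim\,\lambda^\gamma.
\end{equation}
\end{theor}

The same estimate \eqref{eq:master} tells how many terms of the series suffice
for shorter times.

\begin{cor}[Shorter timescales]\label{cor:short}
In the setting of Theorem~\ref{th:main}, let $c>\frac1{1-2\gamma}$ and
$s\ge\frac p{1-2\gamma-1/c}$. For $0<\lambda\le e^{-c}$ and
$1<T'\le T(\lambda)$, the bound \eqref{eq:nekh} remains true if $T(\lambda)$ is
replaced by $T'$ and $\ell(\lambda)$ by
\[\ell':=\Big\lceil\frac{c\log T'}{|\log\lambda|}\Big\rceil\,\le\,\ell(\lambda).\]
\end{cor}

\begin{rems}\mbox{}
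\begin{enumerate}[$\bullet$]
\item \emph{Exponents:}\\
Theorem~1 of~\cite{DGS} is the estimate \eqref{eq:nekh} for
$\gamma<\frac1{2d+1}$ and small $\lambda$, with the same effective flow. The
value
\[s=\frac{s_0+2M+1+\alpha(s_0+M+1)}{\alpha(1-(2d+1)\gamma)}\]
used in its proof is larger than $\frac p{1-2\gamma}$ for $\gamma\ge0$, and is
thus allowed above. So both the error and the timescale are improved. In general
\eqref{eq:nekh} fails for $\gamma>\frac12$, cf.~Proposition~\ref{prop:opt}(i).
\item \emph{The factor $c$:}\\
A parenthesis at the end of~\cite[Theorem~1]{DGS} proposes the order $\ell'$ with
$c=1$. With the same error $\lambda^\gamma$, that assertion is false,
cf.~Proposition~\ref{prop:opt}(ii). Corollary~\ref{cor:short} is the corrected
version: $c=3$ works for all $\gamma<\frac13$, hence in the whole range
considered in~\cite{DGS}.
\item \emph{Scope:}\\
The further results of~\cite{DGS} on moments and on classical waves are not
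discussed here.
\end{enumerate}
\end{rems}

\section{General method and relation to the literature}\label{sec:method}

\subsection{General method: a Catalan majorant}
The proof has three steps.
\begin{enumerate}[(S1)]
\item \emph{Small divisors.}\\
All the divisors $D_k(\xi)$ at a given $k$ are controlled by a single number
$\delta_k$. The set $\{\delta_k<h\}$ is a union of slabs, on which
$|\hat u^\circ|^2$ has mass $O(h)$.
\item \emph{Growth of the coefficients.}\\
To reach order $\ell$, we give up a fraction $\frac1\ell$ of a fixed amount of
Gevrey regularity at each inversion of $D_k$. Each inversion then costs
$Q=O(\ell^p/\delta_k)$, and taking norms in \eqref{eq:RS} gives
$x_{n+1}\le Q\sum_{j=0}^nx_jx_{n-j}$. Hence $x_n\le(4Q)^n$.
\item \emph{Superposition.}\\
The truncated series solves the eigenvalue equation up to an error
$O(\lambda(4\lambda Q)^\ell)$. Its Fourier coefficients are summable, so
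Plancherel's identity applies mode by mode and gives an approximate solution of
\eqref{eq:schr} directly in $\Ld^2(\R^d)$.
\end{enumerate}

\subsection{Comparison to the literature}
We know of no earlier proof other than that of~\cite{DGS}, and we keep its
overall plan: discard neighborhoods of the diffraction hyperplanes, superpose
truncated Rayleigh-Schr\"odinger series, and apply Duhamel's formula. Such
approximate Bloch waves go back to Benoit and Gloria~\cite{BG}.

What changes is the way the estimates are obtained. In~\cite{DGS}, the bounds on
the coefficients (Proposition~4.3 there) rest on tree formulas (Proposition~3.6),
which are derived from a regularized eigenvalue problem by Neumann and Lagrange
expansions, in the spirit of~\cite{DSV}. These bounds are proved for
trigonometric polynomials, so the potential is truncated and the original symbol
is recovered by a dyadic comparison (Section~5.7). The induction in~(S2) replaces
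all of this. Step~(S3) replaces the stationary Floquet-Bloch fibration, the
averaging over translations, and the Sobolev embedding that removes this
averaging.

Both ingredients of~(S2) are classical. Majorant series are a standard tool for
isolated eigenvalues, see~\cite[Section~II.3]{Kato} and, for recent direct bounds
on the coefficients, \cite[Section~9]{GS}. Catalan numbers are known to count the
terms of the Rayleigh-Schr\"odinger series~\cite{BDPT}, and they serve as
majorants for driven two-level systems in~\cite{Ba}. Weighted Fourier norms, with
the loss of regularity split into equal parts, are standard in Nehoro\v{s}ev
theory, e.g.~\cite{Po}. Our contribution is to observe that, once combined, these
tools apply to \eqref{eq:RS} as it stands.

\section{Approximate Bloch waves}\label{sec:bloch}

\subsection{Diophantine condition}
Define
\[\delta_k:=\inf_{\xi\in\Z^M\setminus\{0\}}|\xi|^{s_0}|D_k(\xi)|,\qquad
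d\mu(k):=|\hat u^\circ(k)|^2\,d^*k.\]

\begin{lem}\label{lem:slab}
We have $\delta_k>0$ for almost every $k$, and for all $\e>0$,
\[\int_{\R^d}\min\{1,\e/\delta_k\}^2\,d\mu(k)\,\lesssim\,\e.\]
\end{lem}

\begin{proof}
Let $h>0$. Since $D_k(\xi)=2k\cdot F\xi+|F\xi|^2$, the set
$\{k:|D_k(\xi)|<h|\xi|^{-s_0}\}$ is a slab of width $h|\xi|^{-s_0}|F\xi|^{-1}$,
which is at most $C_0h|\xi|^{r_0-s_0}$ by \eqref{eq:dioph}. The integrals of
$\langle k\rangle^{-d}$ over affine hyperplanes are uniformly bounded. As
$s_0-r_0>M$, we get
\[\int_{\{\delta_k<h\}}\langle k\rangle^{-d}\,dk\,\lesssim\,
h\sum_{\xi\ne0}|\xi|^{r_0-s_0}\,\lesssim\,h.\]
Thus $\{\delta_k=0\}$ is a null set. Moreover $\mu(\{\delta_k<h\})\lesssim h$,
because $|\hat u^\circ(k)|^2\lesssim\langle k\rangle^{-d}$. The integral in the
statement equals $\int_0^12y\,\mu(\{\delta_k<\e/y\})\,dy\lesssim\e$.
\end{proof}

\subsection{Control of the Rayleigh-Schr\"odinger coefficients}
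For $\rho\ge0$ and $f$ on $\T^M$, set
\[\|f\|_\rho:=\sum_{\xi\in\Z^M}e^{\rho|\xi|^\beta}|\F f(\xi)|.\]
These norms increase with $\rho$ and dominate the sup norm. They satisfy
$\|fg\|_\rho\le\|f\|_\rho\|g\|_\rho$, since $\beta\le1$ gives
$|\xi+\xi'|^\beta\le|\xi|^\beta+|\xi'|^\beta$. Letting $K\uparrow|\xi|$ in
\eqref{eq:gevrey} shows that $|\F\tilde V(\xi)|\le e^{-|\xi|^\beta}$ for
$\xi\ne0$. The constants
\[A:=1+\|\tilde V\|_{1/2},\qquad B:=8A(4p)^p\]
are therefore finite.

\begin{prop}\label{prop:RS}
If $\delta_k>0$, then \eqref{eq:RS} has a unique solution, which is measurable in
$k$. For all $\ell\ge1$ and $0\le n\le\ell$,
\[\|\phi_k^n\|_{1/4}\le(B\ell^p/\delta_k)^n,\qquad
|\nu_k^n|\le A\,(B\ell^p/\delta_k)^n.\]
\end{prop}

\begin{proof}
If $\E[f]=0$, let $D_k^{-1}f$ be the mean-zero function with Fourier coefficients
$\F f(\xi)/D_k(\xi)$ for $\xi\ne0$. For $0<h\le\rho$ we have
$|\xi|^{s_0}e^{-h|\xi|^\beta}\le\sup_{y\ge0}y^pe^{-hy}\le(p/h)^p$, so that
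\begin{equation}\label{eq:loss}
\|D_k^{-1}f\|_{\rho-h}\le\delta_k^{-1}(p/h)^p\,\|f\|_\rho.
\end{equation}
The right-hand side of the equation for $\phi_k^{n+1}$ has mean
$\nu_k^n-\E[\tilde V\phi_k^n]=0$. By induction, \eqref{eq:RS} thus determines
each $\phi_k^n$ uniquely, and measurably in $k$, with $\|\phi_k^n\|_\rho<\infty$
for all $\rho<\frac12$.

Fix $\ell$. For $0\le n\le\ell$, set
\[\rho_n:=\tfrac12-\tfrac n{4\ell}\in[\tfrac14,\tfrac12],\qquad
x_n:=\|\phi_k^n\|_{\rho_n}.\]
Then $x_0=1$, $|\nu_k^n|\le\|\tilde V\phi_k^n\|_{\rho_n}\le Ax_n$, and
$\|\phi_k^j\|_{\rho_n}\le x_j$ for $j\le n$. Applying \eqref{eq:loss} with
$\rho=\rho_n$ and $h=\frac1{4\ell}$ to \eqref{eq:RS}, we find for $n<\ell$,
\[x_{n+1}\,\le\,\frac{(4p\ell)^p}{\delta_k}
\Big(A\sum_{j=0}^nx_jx_{n-j}+Ax_n\Big)
\,\le\,Q\sum_{j=0}^nx_jx_{n-j},\qquad Q:=\frac{B\ell^p}{4\delta_k}.\]
The Catalan numbers $c_n=\frac1{n+1}\binom{2n}n\le4^n$ satisfy $c_0=1$ and
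$c_{n+1}=\sum_{j=0}^nc_jc_{n-j}$. By induction, $x_n\le c_nQ^n\le(4Q)^n$, and
both bounds follow.
\end{proof}

\subsection{Control of the eigendefect}
For $\delta_k>0$, $\lambda>0$, and $\ell\ge1$, we abbreviate
$\kappa_k:=\kappa_{k,\lambda}^\ell$ and we set
\[\psi_k:=\sum_{n=0}^\ell\lambda^n\phi_k^n,\qquad
\df_k:=(D_k+\lambda\tilde V-\kappa_k)\psi_k,\qquad
\theta_k:=\frac{2B\lambda\ell^p}{\delta_k}.\]

\begin{lem}\label{lem:defect}
If $\theta_k\le1$, then
\[|\kappa_k|\le2A\lambda,\qquad\|\psi_k-1\|_{1/4}\le\theta_k,\qquad
\|\df_k\|_{1/4}\le5A\lambda\,\theta_k^\ell.\]
Moreover, all the $\nu_k^n$'s are real whenever $\delta_k>0$.
\end{lem}

\begin{proof}
Proposition~\ref{prop:RS} reads
$\lambda^n\|\phi_k^n\|_{1/4}\le(\theta_k/2)^n$ and
$\lambda^n|\nu_k^n|\le A(\theta_k/2)^n$ for $n\le\ell$, which gives the first two
bounds. By \eqref{eq:RS}, all terms of order at most $\ell$ in $\lambda$ cancel
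in $\df_k$. What remains is
\[\df_k=\lambda^{\ell+1}\tilde V\phi_k^\ell
-\lambda\sum_{\substack{0\le j,n\le\ell\\ j+n\ge\ell}}
\lambda^{j+n}\nu_k^j\phi_k^n,\]
so that $\|\df_k\|_{1/4}\le A\lambda\theta_k^\ell\,
(1+\sum_{j,n\ge0}2^{-j-n})=5A\lambda\theta_k^\ell$.

As $D_k+\lambda\tilde V$ is symmetric, we have
$(\operatorname{Im}\kappa_k)\,\E[|\psi_k|^2]
=-\operatorname{Im}\E[\overline{\psi_k}\df_k]$.
Since $\E[|\psi_k|^2]\ge|\E[\psi_k]|^2=1$, the Cauchy-Schwarz inequality yields
$|\operatorname{Im}\kappa_k|\le\|\df_k\|_{1/4}$. For fixed $k$ and $\ell$, this
is $O(\lambda^{\ell+1})$ as $\lambda\downarrow0$. Hence $\nu_k^n$ is real for
$n<\ell$, and $\ell$ is arbitrary.
\end{proof}

\section{Schr\"odinger flow}\label{sec:flow}

\subsection{Proof of Theorem~\ref{th:main}}
There are three steps.

\step1 Superposition estimate.

Let $b=(b_k)_k$ be a measurable family of functions on $\T^M$ with
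$\|b_k\|_{1/4}$ essentially bounded. Define
\begin{align}
S[b](x)&:=\int_{\R^d}e^{ik\cdot x}\,b_k(F^Tx)\,\hat u^\circ(k)\,d^*k\nonumber\\
&\phantom{:}=\sum_{\xi\in\Z^M}e^{iF\xi\cdot x}
\int_{\R^d}e^{ik\cdot x}\,\F b_k(\xi)\,\hat u^\circ(k)\,d^*k.\label{eq:S}
\end{align}
We apply Plancherel's identity to each term of the sum and use
$|\F b_k(\xi)|\le e^{-|\xi|^\beta/4}\|b_k\|_{1/4}$. Since
$\sum_\xi e^{-|\xi|^\beta/4}<\infty$, this gives
\begin{equation}\label{eq:super}
\|S[b]\|_{\Ld^2}\,\lesssim\,
\Big(\int_{\R^d}\|b_k\|_{1/4}^2\,d\mu(k)\Big)^\frac12.
\end{equation}

\step2 Proof of \eqref{eq:master}.

For $\lambda=0$ the two flows coincide. Fix $\lambda>0$, $t\ge0$, $\ell\ge1$, and
set
\[\e:=2B\lambda\ell^p(1+\lambda t)^{\frac1\ell},\qquad
G:=\{k:\delta_k\ge\e\},\qquad m_k:=\min\{1,\e/\delta_k\}.\]
Outside $G$ we have $m_k=1$. On $G$ we have
$\theta_k=(1+\lambda t)^{-1/\ell}m_k$, hence $\theta_k\le m_k\le1$ and
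$\lambda t\,\theta_k^\ell\le m_k^\ell\le m_k$. Lemma~\ref{lem:defect} therefore
gives, for almost every $k\in\R^d$,
\begin{equation}\label{eq:two}
\|1-\one_G(k)\psi_k\|_{1/4}\le m_k,\qquad
t\,\|\one_G(k)\df_k\|_{1/4}\le5A\,m_k.
\end{equation}
For $\tau\in\R$, let $e_k^\tau:=e^{-i\tau(|k|^2+\kappa_k)}$, which has modulus
one because $\kappa_k$ is real. Then $U_\lambda^{\ell;\tau}=S[e^\tau]$, and we
define
\[W^\tau:=S[e^\tau\one_G\psi].\]
As $\kappa_k$ is bounded on $G$, derivatives of $W$ in $\tau$ or $x$ only produce
factors of polynomial growth in $(k,\xi)$ in \eqref{eq:S}. These are absorbed by
the decay of $\hat u^\circ(k)$ and of $e^{-|\xi|^\beta/4}$. Hence
$W\in C^1(\R;H^2(\R^d))$, and \eqref{eq:conj} yields
\[(i\partial_\tau-\Lc_\lambda)W^\tau=-S[e^\tau\one_G\df].\]
The operator $\Lc_\lambda$ is self-adjoint on $H^2(\R^d)$, and
$u^\circ=U_\lambda^{\ell;0}$. By Duhamel's formula and the triangle inequality,
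\[\|u_\lambda^t-U_\lambda^{\ell;t}\|_{\Ld^2}\le
\|U_\lambda^{\ell;0}-W^0\|_{\Ld^2}+\|U_\lambda^{\ell;t}-W^t\|_{\Ld^2}
+\int_0^t\|S[e^\tau\one_G\df]\|_{\Ld^2}\,d\tau.\]
Since $U_\lambda^{\ell;\tau}-W^\tau=S[e^\tau(1-\one_G\psi)]$, the bounds
\eqref{eq:super} and \eqref{eq:two} show that each of the three terms is
$\lesssim(\int m_k^2\,d\mu)^{1/2}$. By Lemma~\ref{lem:slab} this is
$\lesssim\e^{1/2}$, which proves \eqref{eq:master}.

\step3 Proof of \eqref{eq:nekh}.

Let $\lambda'\le\lambda\le1$, $t\le T(\lambda)$, and $\ell=\ell(\lambda)$. Then
$\ell\le2\lambda^{-1/s}$ and
$(1+\lambda't)^{1/\ell}\le(2e^\ell)^{1/\ell}\le2e$. Thus \eqref{eq:master} gives
$\|u_{\lambda'}^t-U_{\lambda'}^{\ell;t}\|_{\Ld^2}^2
\lesssim\lambda^{1-p/s}\le\lambda^{2\gamma}$.\qed

\subsection{Proof of Corollary~\ref{cor:short}}
As $|\log\lambda|\ge c$, we have $1\le\ell'\le\ell(\lambda)\le2\lambda^{-1/s}$.
For $\lambda'\le\lambda$ and $t\le T'$, we also have
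$(1+\lambda't)^{1/\ell'}\le(2T')^{1/\ell'}\le2\lambda^{-1/c}$. The right-hand
side of \eqref{eq:master} is then
$\lesssim\lambda^{1-p/s-1/c}\le\lambda^{2\gamma}$.\qed

\section{Optimality}\label{sec:opt}

Take $d=M=1$, $F=1$, and $\tilde V(\omega)=2a\cos\omega$ with $a=\frac1{40}$. Then
(QP) holds with $\alpha=1$, also in the normalization of~\cite{DGS}. Choose
$\hat u^\circ\in C_c^\infty((-1,0))$ with $0\le\hat u^\circ\le1$ and
$\hat u^\circ=1$ on $[-\frac34,-\frac14]$.

\begin{prop}\label{prop:opt}
In this example, the following hold for all small enough $\lambda>0$.
\begin{enumerate}[(i)]
\item At $t=\lambda^{-1}$, we have
$\|u_\lambda^t-U_\lambda^{\ell;t}\|_{\Ld^2}\gtrsim\lambda^{1/2}$ for every $\ell$.
\item At $t=\lambda^{-4}$, we have
$\|u_\lambda^t-U_\lambda^{4;t}\|_{\Ld^2}\gtrsim\lambda^{1/5}$.
\end{enumerate}
\end{prop}

Item~(i) rules out $\gamma>\frac12$ in \eqref{eq:nekh}. Item~(ii), with
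$T'=\lambda^{-4}$, rules out $c=1$ in Corollary~\ref{cor:short} for
$\frac15<\gamma<\frac13$, whatever the value of $s$.

\begin{proof}
Both lower bounds come from the resonance at $k=-\frac12$.

\step1 Proof of~(i).

The function $w^t(k):=e^{itk^2}\hat u_\lambda^t(k)$ solves
\[i\partial_tw^t(k)=\lambda a\sum_\pm e^{it(k^2-(k\pm1)^2)}\,w^t(k\pm1),
\qquad w^0=\hat u^\circ.\]
The operator on the right has norm at most $2a\lambda$ on $\Ld^2$ and on
$\Ld^\infty$. At $t=\lambda^{-1}$, the terms of order $\ge2$ in the Dyson series
thus contribute at most $e^{2a}-1-2a\le\frac a{10}$ in $\Ld^\infty$. For
$|2k-1|\le\lambda\le\frac12$, the term of order $0$ vanishes, and the term of
order $1$ has modulus
\[\lambda a\,\Big|\int_0^{1/\lambda}e^{i\tau(2k-1)}\,d\tau\Big|
\ge a\cos1\ge\tfrac a2.\]
So $|\hat u_\lambda^t|\ge\frac a4$ on an interval of length $\lambda$, on which
$\hat U_\lambda^{\ell;t}$ vanishes. This proves~(i).

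\step2 Proof of~(ii).

Let $h:=2k+1\in(0,\frac12]$. Then $D_k(1)=h$, while $|D_k(\xi)|\ge1$ for
$\xi\notin\{0,1\}$. As $h\downarrow0$, the operator $hD_k^{-1}$ therefore tends
to the projection onto the mode $e^{i\omega}$. Note that $\nu_k^0=0$ and that
$\tilde Ve^{i\omega}$ has no component along $e^{i\omega}$. By induction,
\eqref{eq:RS} gives for $n\ge1$, as $h\downarrow0$,
\[h^n\phi_k^n\to b_ne^{i\omega},\qquad h^n\nu_k^n\to ab_n,\qquad\text{where}\quad
b_1=-a,\quad b_{n+1}=a\sum_{j=1}^{n-1}b_jb_{n-j}.\]
In particular $b_2=b_4=0$, $b_3=a^3$, and $b_5=-2a^5$. For $t=\lambda^{-4}$ and
$h=y\lambda^{2/5}$, we deduce that, as $\lambda\downarrow0$,
\[t\,(\kappa_{k,\lambda}^6-\kappa_{k,\lambda}^4)
=y^{-5}h^5\nu_k^5+\lambda^{3/5}y^{-6}h^6\nu_k^6\,\longrightarrow\,-2a^6y^{-5},\]
uniformly in $y\in[1,2]$. The corresponding $k$'s fill an interval of length
$\frac12\lambda^{2/5}$ on which $\hat u^\circ=1$. Hence
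$\|U_\lambda^{6;t}-U_\lambda^{4;t}\|_{\Ld^2}\gtrsim\lambda^{1/5}$. On the other
hand, \eqref{eq:master} gives
$\|u_\lambda^t-U_\lambda^{6;t}\|_{\Ld^2}\lesssim\lambda^{1/4}$, and (ii) follows
from the triangle inequality.
\end{proof}

\end{document}
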